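# Existence and fine structure of coexisting periodic and chaotic dynamics in a model of calcium-driven alternans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a reduced model of calcium-driven cardiac alternans show periodic and chaotic regions side by side in one cable. We prove that such states exist in the continuum limit of random initial data. The proof covers the published coupling constants and node positions, every instability parameter $2\le r\le 2.12$, and also cables with any number of nodes when conduction velocity restitution is weak. In these states the voltage has exactly period two, while the calcium has attracting cycles of every even period and is chaotic on a set of positive length. The chaotic set contains no interval. Two chaotic points are statistically independent exactly when their numbers of chaotic bands are coprime. We also show that ordinary function-valued solutions can never support two different asymptotic periods, so the statistical description is necessary.

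> A rapidly paced heart cell may alternate between large and small calcium releases. In tissue, cells interact only through the voltage, which varies smoothly in space. We show that this smoothness both permits and shapes the coexistence of order and chaos. The voltage acts as a bifurcation parameter that the cable generates for itself, and a bifurcation diagram is laid out along the tissue.

## I. Introduction

Cardiac alternans is a beat-to-beat oscillation of voltage and intracellular calcium that is associated with dangerous arrhythmias. It is called discordant when neighboring regions, separated by nodes, oscillate in opposite phase. Skardal, Karma and Restrepo derived a reduced description of the calcium-driven case, the SCA model [1,2]. Skardal and Restrepo [3] then simulated it at strong instability. They found low periods near the nodes, higher periods and chaos farther away, and no correlation between calcium amplitudes at distinct chaotic points. Related patterns occur in coupled map lattices [4] and in chimera states [5,6]. The evidence in Ref. [3] is numerical.

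Continuum limits of this kind are studied through self-consistent transfer operators (see the review [7]). Physical steady states have been constructed for weakly coupled expanding maps [8], for Anosov maps [9], and for expanding maps with nonlocal coupling [10]. Those results exclude critical points. Galatolo's existence theorem [11] allows any continuous map, but the invariant measure it gives need not describe typical orbits. For smooth unimodal maps, the measure that does describe them depends discontinuously on the parameters. Just [12] found stationary states of globally coupled logistic maps along special curves in parameter space. Shibata and Kaneko [13] and Wormell and Gottwald [14] studied ensembles with an imposed spread of parameters, and Ref. [14] shows that such a spread can smooth out the irregular dependence.

In this paper we use that averaging idea for identical cells, where the spread must be created by the solution itself. Because the coupling field is analytic and nonconstant, the self-consistency map is continuous even though its ingredients are not. Explicit estimates then show that the field must sweep through an entire period-doubling cascade and on into chaos. To our knowledge this is the first proof of the coexistence reported in Ref. [3]. It also corrects the numerical picture in two respects: there are no chaotic intervals, and independence fails for a positive-measure set of chaotic pairs. We prove that these states exist, but we do not prove that they are stable.

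Section II describes the model. Section III states and proves the main results. Section IV relates the steady states to solutions of the original equations, and Sec. V is a discussion. No simulations are used.

## II. Model summary

Let $c_n(x)$ and $a_n(x)$ be the calcium and voltage alternans amplitudes at beat $n$ and position $x\in[0,L]$. The SCA model is

$$c_{n+1}=-rc_n+c_n^3-\alpha(I-V)a_n,\qquad a_{n+1}=G\left[-\beta(I-V)a_n+\gamma c_{n+1}\right],\tag{1}$$

where $Vf(x)=\Lambda^{-1}\int_0^xe^{(x'-x)/\Lambda}f(x')\,dx'$ and $G$ is the electrotonic smoothing operator. We use the values of Ref. [3].

| Parameter | Role | Value |
|---|---|---|
| $r$ | calcium instability | $[2,\,2.12]$ |
| $\eta=\alpha\gamma$ | calcium–voltage feedback | $0.3$ |
| $\beta$ | action potential restitution | $0$ |
| $\xi,\ w$ | width and asymmetry of $G$ | $1,\ 0$ |

Write $\varphi$ and $\Phi$ for the standard normal density and distribution function. Then $Gf=\varphi*\tilde f$, where $\tilde f$ is $f$ extended to $[-L,2L]$ by reflection in the two ends, and by zero elsewhere. The kernel of $G$ is symmetric and positive, and $G1\le1$. With $a_0=\gamma Gc_0$, Eq. (1) becomes

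$$c_{n+1}=-rc_n+c_n^3-\eta Kc_n,\qquad K=(I-V)G.\tag{2}$$

The nodes cut the cable into domains $D_1,D_2,\dots$, and $\sigma(x)=\pm1$ alternates between domains. We treat two settings.

- **Setting A**, that of Ref. [3]: $L=20$, $\Lambda=30$, and nodes at $6$ and $16$.
- **Setting B**: any $L$, at least one node, all domains of length at least $6$, and $\Lambda\ge5L$.

**Lemma 1.** *For $f\in L^2$, the function $Kf$ extends to an entire function, and $K:L^2\to C^1[0,L]$ is compact. If $Kf$ is constant on a set of positive length, then $f=0$.*

*Proof.* The function $b=Gf$ is entire, and so is $Vb$. Compactness holds because the kernel of $K$ is smooth. If $Kf$ equals a constant on a set of positive length, it does so everywhere. Since $\Lambda(Vb)'=b-Vb=Kf$, both $Vb$ and $b$ are then affine. As $b\to0$ at real infinity, $b=0$. Taking Fourier transforms gives $\tilde f=0$. ∎

In Ref. [3] the initial values are drawn independently at each grid point. In the continuum limit each position therefore carries a population of cells $c_n(x,\omega)$, indexed by a probability space, and the voltage responds to the local mean $\bar c_n(x)=\mathbb E\,c_n(x,\cdot)$. A *statistical solution* is a solution of Eq. (1) with $\gamma\bar c_{n+1}$ in place of $\gamma c_{n+1}$. An *ordinary solution* is one that does not depend on $\omega$.

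Put $U_n=(-1)^n\sigma c_n$ and $m_n=\mathbb E\,U_n$. Then $U_{n+1}(x,\omega)=g_h(U_n(x,\omega))$ with $h=H[m_n](x)$, where

$$g_h(u)=ru-u^3+h,\qquad H[m]=\eta\,\sigma K(\sigma m).\tag{3}$$

The field $H$ is analytic on each closed domain, and its two one-sided values at a node are negatives of each other.

For $h\in\mathcal H=[-0.29,\,0.442]$ define

$$\kappa=\sqrt{r/3},\qquad v=g_h(\kappa),\qquad z=g_h(v),\qquad I_h=[\min(z,0.7),\ \max(v,0.9)].$$

We show below that $g_h$ is a unimodal self-map of $I_h$. For almost every $h$ it has a *physical measure* $\mu^h$, meaning an invariant probability measure that gives the time averages of Lebesgue-almost every point of $I_h$.

A *physical steady state* is a statistical solution in which $U_0(x,\cdot)$ has law $\mu^{H(x)}$ for almost every $x$, where $H$ takes values in $\mathcal H$ and

$$H=H[m],\qquad m(x)=\int u\,d\mu^{H(x)}(u).\tag{4}$$

Then $m_n=m$ for all $n$. Equation (4) plays the role of the Kuramoto–Battogtokh self-consistency equation [6].

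## III. Coexistence of periodic and chaotic dynamics

### A. Periods and chaos along the cable

We first explain why statistical solutions are needed. The following result holds for all $r$, $L$, $\Lambda$ and $\eta\neq0$.

**Theorem 1.** *Consider a uniformly bounded statistical solution. Suppose that at each point of a set of positive length, some cell satisfies $c_{n+q}-c_n\to0$. Then $\bar c_{n+q}-\bar c_n\to0$ weakly in $L^2(0,L)$, and $a_{n+q}-a_n\to0$ uniformly.*

*For a bounded ordinary solution, all asymptotically periodic points have the same minimal period, apart from a null set.*

*Proof.* Let $d_n=\bar c_{n+q}-\bar c_n$. Subtracting the equations of the given cell at beats $n+q$ and $n$ shows that $Kd_n\to0$ pointwise on the given set. By Lemma 1, every weak limit point of $d_n$ is zero. Compactness of $G$ gives the statement about the voltage.

Now suppose an ordinary solution has minimal asymptotic periods $q$ and $q'$ on two sets of positive length. On the second set, $d_n$ converges pointwise along each residue class modulo $q'$. These limits equal the weak limit, which is zero, so $q'$ divides $q$. By symmetry $q=q'$. ∎

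Thus one period-two region forces the voltage toward period two along the whole cable. Any other behavior must cancel under local averaging. Our main result is that such cancellation does occur.

**Theorem 2.** *Let $2\le r\le2.12$, in Setting A or B. A physical steady state exists, and every physical steady state has the following properties.*

*(a) The voltage is $a_n(x)=(-1)^na(x)$, with $a$ analytic and not identically zero.*

*(b) Up to a null set, the cable is the union of an open dense set $R$ and a nowhere dense set $C$ of positive length. On $R$ the local attractor is a hyperbolic cycle. On $C$ it is chaotic, with an absolutely continuous invariant measure.*

*(c) For every $j\ge1$ there is an open interval on which the calcium has minimal period $2j$. Every node borders an interval of period two on at least one side.*

*(d) The local Lyapunov exponent is negative almost everywhere on $R$ and positive on $C$. The global exponent is positive.*

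*These conclusions persist under sufficiently small changes of $\Lambda,\alpha,\gamma,\beta,\xi$ and $w$.*

### B. Dynamics of the local map

Call a unimodal map *regular* if it has a hyperbolic attracting cycle. Call it *Collet–Eckmann* (CE) if the derivative grows exponentially along the orbit of the critical value. We use the following results for analytic unimodal maps with a nondegenerate critical point and negative Schwarzian derivative.

- **(F1)** [15] Every nonrepelling cycle attracts the critical point. Regularity is an open condition, and the attracting cycle of a regular map attracts almost every point.
- **(F2)** In an analytic family containing two combinatorially inequivalent maps, regular parameters are dense [16]. In an analytic family with dense regular parameters, almost every parameter is regular or CE ([17], Corollary C). Appendix B deals with the normalization conventions in these theorems.
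- **(F3)** [15,18] A CE map has an absolutely continuous, ergodic physical measure with positive Lyapunov exponent. It is supported on a cycle of $q$ intervals, called bands, and the $q$th iterate is mixing on each band.
- **(F4)** [19] Suppose $g_{h_0}$ has only repelling cycles, and $\sum_{j\ge0}1/(g_{h_0}^j)'(v)$ converges absolutely to a nonzero number. Then $h_0$ is a Lebesgue density point of CE parameters. This is the Gao–Shen form of Jakobson's theorem, specialized to $\partial_hg_h=1$.

Fix $r\in[2,2.12]$ and write $g=g_h$ for $h\in\mathcal H$. We have $0.8164<\kappa<0.8407$. The quantity $y=v-\kappa$ satisfies $h+0.2721<y<h+0.3475$, and

$$g(\kappa+s)-\kappa=y-3\kappa s^2-s^3,\qquad z=\kappa+y-3\kappa y^2-y^3.\tag{5}$$

The function $g(u)-u$ is concave for $u\ge0$. It is positive at $0.7$ and $0.79$ and negative at $1.22$. So $g$ has a unique fixed point $p\ge0.7$, with $0.79<p<1.22$ and $g'(p)<1$.

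Let $h_1$ be the parameter at which $y>0$ and $3\kappa y+y^2=1$, that is, $z=\kappa<v$. The left side is less than $1$ at $y=0.3475$, so $h_1>0$. For $h\le h_1$ we have $z>0.79$, and either $v\le\kappa$ or $\kappa\le z<v$.

**Lemma 2.** *The map $g$ is a unimodal self-map of $I_h$ with negative Schwarzian derivative. Every orbit in $I_h$ enters $[z,v]$ if $v>\kappa$, and tends to $p$ otherwise. Every invariant probability measure on $I_h$ has mean in $[0,1.22]$.*

*Proof.* The Schwarzian derivative is $-(6r+36u^2)/g'(u)^2$. Appendix A shows that if $z<0$, then:

- $z\ge-0.434>-\kappa$, and $g(u)>u$ on $[z,0]$;
- $g>0$ on $[0,1.46]$;
- every run of consecutive negative iterates in $I_h$ has sum greater than $-1.46$.

If $z<0.7$ then $h>0$, so $g(u)>u$ on $[0,0.7]$. Hence in all cases $g(u)>u$ on $[\min I_h,p)$. Together with $g(0.9)>0.7$, this gives invariance and the description of orbits.

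Every maximal negative run, except an initial one, is preceded by a value above $1.46$. Time averages are therefore nonnegative, and so is the mean $m$ of any invariant measure. Finally,

$$g(u)-u=(g'(p)-1)(u-p)-(u-p)^2(u+2p).$$

The left side has mean zero and $u+2p>0$, so $m\le p<1.22$. ∎

**Lemma 3.** *There is $h_b\in(h_1,0.273)$ with the following properties.*

*(i) For $h_1\le h\le h_b$, we have $z>0$ and $g$ interchanges $[z,p]$ and $[p,v]$.*

*(ii) For $h\le h_b$, every invariant probability measure on $I_h$ has mean at least $0.79$. If also $h\ge-0.06$, the mean is at least $0.916$.*

*(iii) For each $j\ge1$, some $h\in[h_1,h_b)$ has a superstable cycle of minimal period $2j$.*

*(iv) CE parameters have positive measure in $(h_1,h_b)$.*

*(v) Regular parameters are open and dense in $\mathcal H$, and almost every $h\in\mathcal H$ is regular or CE.*

*Proof.* At $h_1$ we have $g(z)=v>p$. Now take $y=0.545$, and put $k=3\kappa\in[2.449,2.523]$ and $s=z-\kappa<0$. Both $|s|$ and $k+s$ increase with $k$. Evaluating at $k=2.449$ gives

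$$g(z)-\kappa=y-s^2(k+s)<0.296.$$

Also $0.296+k(0.296)^2+(0.296)^3<0.545$, so $p-\kappa>0.296$ by Eq. (5). Thus $g(z)<p$ at $y=0.545$.

Let $h_b$ be the first parameter after $h_1$ with $g(z)=p$. There $y<0.545$, so $h_b<0.273$. Statement (i) follows, since $g(z)\ge p$ on $[h_1,h_b]$ and $z>\kappa-0.37$.

(ii) If $v\le\kappa$, the mean is $p$. Otherwise orbits eventually alternate between $[z,p]$ and $[p,v]$. On $[p,v]$ the concave function $u+g(u)$ is at least $\min(2p,v+z)$, so the mean is at least $\min\big(p,\tfrac12(v+z)\big)$. The function

$$\tfrac12(v+z)=\kappa+y-\tfrac12(3\kappa y^2+y^3)$$

is concave in $y\ge0$. It exceeds $0.816$, $0.96$ and $0.916$ at $y=0$, $0.2$ and $0.545$ respectively. For $h\ge-0.06$ we have $y>0.2$ and $p>0.95$. Both bounds follow.

(iii) We use the standard intermediate value argument. Let $F=g^2$, and let $t_j$ be the largest $h<h_b$ with $F^j(\kappa)=\kappa$, so that $t_1=h_1$. At $h_b$ we have $F^j(\kappa)=p>\kappa$ for all $j\ge2$.

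Just above $t_1$ we have $F^2(\kappa)=z+O((\kappa-z)^2)<\kappa$, so $t_2$ exists and exceeds $t_1$. At $t_j$ with $j\ge2$ we have $F^{j+1}(\kappa)=z<\kappa$, so $t_{j+1}$ exists and exceeds $t_j$. Since the $t_j$ increase strictly, the minimal $F$-period at $t_j$ is $j$. By (i), the minimal $g$-period is $2j$.

(iv) At $h_b$ the critical orbit is $\kappa\to v\to z\to p$. Since $h_b>0$, we have $p^2>r-1$, and hence $g'(p)<-1$. By (F1) all cycles are repelling.

The relation $g(z)=g(p)$ gives $z^2+zp=r-p^2<1$. As $p>1$, this yields $z<0.619$ and $g'(z)>0.85$. Equation (5) gives $z>0.67$ for $0\le y\le0.45$. Therefore $y>0.45$, and $g'(v)=-6\kappa y-3y^2<-2.8$. Consequently

$$\sum_{j\ge0}\frac1{(g^j)'(v)}=1+\frac1{g'(v)}+\frac1{g'(v)g'(z)}\,\frac{g'(p)}{g'(p)-1}>1-\frac1{2.8}-\frac1{2.8\times0.85}>0.$$

Now apply (F4) on a slight enlargement of $[z,v]$ that is invariant for all nearby $h$.

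(v) For $h\le h_1$, the map is monotone on the set that orbits approach, so every orbit tends to a cycle of period one or two. By the minimum principle for maps with negative Schwarzian derivative [15], the map is regular except at the single parameter where $g'(p)=-1$. For $h>h_1$ apply (F2), using the inequivalent maps at $t_2$ and $t_3$. ∎

By (F1) and (F3), $\mu^h$ exists for every regular or CE parameter. It depends measurably on $h$, being the limit of the time averages of normalized Lebesgue measure on $I_h$. Let $M(h)$ be its mean, and set $M(h)=p$ on the remaining null set. Then $M$ is a Borel function that satisfies the bounds of Lemmas 2 and 3(ii).

### C. The self-consistent field

**Lemma 4.** *If $0\le m\le1.22$, then $-0.288<H[m]<0.4411$.*

*Proof.* Fix $x$. Let $S$ be the set where $\sigma=\sigma(x)$, let $O$ be its complement, and put $f=m1_S/1.22$. At the point $x$,

$$-0.366\,(G1_O+VG1_S)\ \le\ H[m]\ \le\ 0.366\,(Kf+VG1_O).\tag{6}$$

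The domain containing $x$, joined to its mirror image if it is an end domain, has length at least $6$. Hence $G1_O(x)<0.501$.

In Setting B both $V$ terms are at most $L/\Lambda\le0.2$, and $Kf\le1$.

In Setting A, the functions $G1_S$ and $G1_O$ lie in $[0,1]$ and have integrals at most $10$. Since the weight in $V$ is decreasing, both $V$ terms are at most $1-e^{-1/3}<0.284$. For $x\le6$ they are at most $0.2$, and $Kf\le1$. For $x\ge6$, Appendix A gives $Kf<0.921$.

In every case, $-0.366\times0.785\le H[m]\le0.366\times1.205$. ∎

The next lemma removes the difficulty caused by the discontinuities of $M$.

**Lemma 5.** *Let $H_j\to H$ in $C^1$ on a compact interval, with values in $\mathcal H$ and with $H$ analytic and nonconstant. Then $M\circ H_j\to M\circ H$ in $L^2$.*

*Proof.* Remove a set of length at most $\varepsilon$ around the finitely many zeros of $H'$. What remains is a finite union $E$ of intervals on which $|H'|$, and $|H_j'|$ for large $j$, are bounded below. A change of variables gives

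$$\|P\circ H_j\|_{L^1(E)}\le C_\varepsilon\|P\|_{L^1(\mathcal H)}$$

for every bounded Borel function $P$, and likewise for $H$. Approximating $M$ in $L^1$ by continuous functions gives convergence in $L^1(E)$. Since $M$ is bounded and $\varepsilon$ is arbitrary, the claim follows. ∎

**Proof of existence in Theorem 2.** For $0\le m\le1.22$ define $T(m)=M\circ H[m]$. Lemmas 2 and 4 show that $T$ is well defined and that $0\le T(m)\le1.22$.

One of the two values of $H[m]$ at the first node is nonpositive. The Lipschitz constant of $H[m]$ on each domain is bounded independently of $m$. So $H[m]\le h_b$ on an interval of some fixed length $\delta>0$, and Lemma 3(ii) gives $\int T(m)\ge0.79\,\delta$. Thus $T$ maps the closed convex set

$$\mathcal C=\Big\{m\in L^2:\ 0\le m\le1.22,\ \ \int m\ge0.79\,\delta\Big\}$$

into itself.

If $m_j\to m$ weakly in $\mathcal C$, then $H[m_j]\to H[m]$ in $C^1$ on each domain. The limit is nonconstant there by Lemma 1, because $m\ne0$. By Lemma 5, $T(m_j)\to T(m)$ strongly. Hence $T$ is continuous and compact, and Schauder's theorem gives a fixed point $m$.

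A nonconstant analytic function pulls null sets back to null sets. So $H[m](x)$ is regular or CE for almost every $x$, and Eq. (4) holds. ∎

It remains to show that the field is strong enough to produce chaos. The mechanism is that cells below band merging have a large mean amplitude, which in turn drives the field above $h_b$.

**Lemma 6.** *In every physical steady state, $H$ takes every value in $[0,h_b]$, counting one-sided values at nodes.*

*Proof.* Let $x_1\ge6$ be the first node. In both settings $\Lambda\ge30$ and $D_2$ has length at least $6$.

*First, $\sup_{D_1}H>h_b$.* Suppose not. On $[0,4]$, Eq. (6) gives

$$H\ge-0.366\,(0.023+4/30)>-0.06.$$

So $m\ge0.916$ there, by Lemma 3(ii). The $V$ term vanishes at $x=0$, and hence

$$H(0)\ge0.3\,\big[0.916\,(1-2\Phi(-4))-2.44\,\Phi(-6)\big]>0.274>h_b.$$

This is a contradiction.

*Second, $\sup_{D_2}H>\min(h_b,0.2)$.* For $x\in D_2$ the reflected set $S$ lies in $\{|x'|\ge x_1\}$. Therefore

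$$VG1_S(x)\le\frac1{30}\Big[\int_{-\infty}^{x-x_1}\Phi+\int_{-\infty}^{-6}\Phi\Big].\tag{7}$$

The right side is less than $0.014$ at $x=x_1$ and less than $0.0835$ at $x=x_1+2.5$. If $H\le h_b$ on $D_2$, then $m\ge0.79$ there. At $x=x_1+2.5$ the domain $D_2$ carries Gaussian weight at least $\Phi(2.5)-\Phi(-3.5)>0.9935$, so

$$H(x_1+2.5)\ge0.3\,\big[0.79\times0.9935-1.22\,(0.0065+0.0835)\big]>0.2.$$

*Third,* Eqs. (6) and (7) give $H(x_1^-)=-H(x_1^+)\le0.366\,(0.501+0.014)<0.19$.

If $H(x_1^-)\le0$, the values on $\overline{D_1}$ already cover $[0,h_b]$. Otherwise $H(x_1^+)<0$. Then $\overline{D_2}$ covers $[0,\min(h_b,0.2)]$, and $\overline{D_1}$ covers any part of $[0,h_b]$ above $0.19$. ∎

**Proof of Theorem 2(a)–(c).** We have $a_n=(-1)^n\gamma G(\sigma m)$. This is analytic, and it is nonzero because $H\not\equiv0$. This proves (a).

Let $R$ and $C$ be the sets of non-nodal points at which $H(x)$ is regular and CE, respectively. The field is analytic and nonconstant on each domain. Lemma 3(v) therefore shows that $R$ is open and dense and that $R\cup C$ has full measure. Since $C$ is disjoint from $R$, it is nowhere dense. By Lemmas 3(iv) and 6, $H(C)$ has positive measure. Lipschitz maps send null sets to null sets, so $C$ has positive length. This proves (b).

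By Lemma 6, $H$ attains each $t_j$, and the attracting cycle of period $2j$ persists on an interval of nearby positions. The cycle consists of positive values, so $c_n=(-1)^n\sigma U_n$ also has minimal period $2j$. On at least one side of each node $H\le0<h_1$. Close to the node on that side, $U_n$ is positive with period one or two, so $c_n$ has period two. This proves (c). ∎

For nearby parameter values, the same steady-state equations hold with $\eta K$ replaced by

$$\alpha\gamma\,(I-V)\,G\,\big[I-\beta(I-V)G\big]^{-1}.$$

This operator also takes values in entire functions, and it varies continuously in norm as a map $L^2\to C^1$. The inequalities in Lemmas 4 and 6 have margins that are uniform in $m$. The compact set $K(\sigma\mathcal C)$ stays a positive distance from the constants. Hence the proofs above apply to all sufficiently close parameters.

### D. Lyapunov exponents

Following Ref. [3], we define the local exponent as the growth rate of $|\delta c_n(x)|$ and the global exponent as the growth rate of its $L^2$ norm. We take the spatially random perturbation $\delta c_0(x,\omega)=\pm1$, with mean zero and independent of $c_0$, and we take $\delta a_0=0$.

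**Proof of Theorem 2(d).** The full linearized equations are solved by $\delta a_n=0$ and

$$\delta U_n=\delta U_0\prod_{j<n}g'(U_j).$$

Indeed, independence gives $\mathbb E\,\delta U_n=0$, so the perturbation does not change the voltage. Birkhoff's theorem gives, almost surely,

$$\lambda_{\rm local}(x)=\lim_{n\to\infty}\frac1n\log_2|\delta c_n(x,\omega)|=\int\log_2|r-3u^2|\,d\mu^{H(x)}(u).$$

This is negative on $R$, and it is positive on $C$ by (F3).

For any $\lambda<\operatorname{ess\,sup}\lambda_{\rm local}$, there is a set of $(x,\omega)$ of positive measure on which $|\delta c_n|\ge2^{\lambda n}$ from some common beat onward. Hence

$$\lambda_{\rm global}:=\liminf_{n\to\infty}\frac1n\log_2\|\delta c_n\|_{L^2}\ \ge\ \operatorname{ess\,sup}\lambda_{\rm local}>0.\qquad∎$$

### E. Correlations between trajectories

For $x\in C$, let $q(x)$ be the number of bands. Let $\mu_x^i$ be the normalized restriction of $\mu_x=\mu^{H(x)}$ to band $i$, with bands numbered cyclically modulo $q(x)$.

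**Theorem 3.** *Draw two cells independently at $x,x'\in C$, and suppose they start in bands $i$ and $j$. Almost surely, the time-averaged joint distribution of $(U_n(x),U_n(x'))$ converges to*

$$\frac1\ell\sum_{n=0}^{\ell-1}\mu_x^{i+n}\otimes\mu_{x'}^{j+n},\qquad\ell=\operatorname{lcm}(q(x),q(x')).\tag{8}$$

*This is the product of its marginals if and only if $q(x)$ and $q(x')$ are coprime. For a set of pairs in $C\times C$ of positive measure, the amplitudes $|c_n(x)|$ and $|c_n(x')|$ are not independent in time average.*

*Proof.* By (F3), the $\ell$th iterate of each local map is mixing on each band. The product of these iterates is therefore ergodic for every $\mu_x^{i+n}\otimes\mu_{x'}^{j+n}$. Birkhoff's theorem, applied along each residue class modulo $\ell$, gives Eq. (8).

The band products are mutually singular. By the Chinese remainder theorem, Eq. (8) contains all of them exactly when the band numbers are coprime. In that case it equals $\mu_x\otimes\mu_{x'}$.

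Finally, take $H(x)$ and $H(x')$ to be CE parameters in $(h_1,h_b)$. Such pairs have positive measure by Lemmas 3(iv) and 6. By Lemma 3(i), $|c_n|=U_n$, and $U_n-p$ changes sign on every beat. So $(|c_n(x)|-p(x))(|c_n(x')|-p(x'))$ keeps one sign, while each factor is positive half of the time. This excludes independence. ∎

In these states, the independence observed in Ref. [3] is therefore exact for one-band chaos. In general it holds only after conditioning on the beat number modulo $\ell$.

## IV. Realization in the original equations

We now show that finely randomized ordinary solutions of Eq. (2) follow a physical steady state for a time that grows as the randomization is refined. The argument is the usual mean-field comparison, and similar initial data are used in Ref. [10].

Divide each domain into $N$ equal pieces. Independently on each piece, choose a uniformly random point $X$ and a value $Y$ with law $\mu^{H(X)}$. Let $\widehat U_n$ be the step function equal to $g_{H(X)}^n(Y)$ on that piece.

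**Theorem 4.** *There is $\theta>0$ such that, with probability tending to one as $N\to\infty$, the ordinary solution with $c_0=\sigma\widehat U_0$ satisfies*

$$\|c_n-(-1)^n\sigma\widehat U_n\|_\infty\le N^{-1/4}\qquad\text{for all }n\le\theta\log N.$$

*Proof.* The values of $\widehat U_n$ on different pieces are bounded and independent. By invariance of $\mu^h$, their expectations are the averages of $m$ over the pieces.

The kernel of $K$ is smooth. So at each point, $K\sigma(\widehat U_n-m)$ and its derivative have mean $O(N^{-1})$ and variance $O(N^{-1})$, uniformly in $n$. By the one-dimensional Sobolev inequality, $\epsilon_n=\|\eta K\sigma(\widehat U_n-m)\|_\infty$ has expectation $O(N^{-1/2})$.

Let $e_n$ be the error in the statement. As long as $e_n\le1$,

$$e_{n+1}\le C_0e_n+\epsilon_n+C_0/N,\qquad e_0=0,$$

for a constant $C_0>1$. By Markov's inequality, $\sum_{n\le\theta\log N}\epsilon_n\le N^{-3/8}$ with probability tending to one. Taking $\theta=1/(10\log C_0)$ gives $e_n\le2N^{1/10-3/8}\le N^{-1/4}$ for large $N$. ∎

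## V. Discussion

We have proved that the SCA model has steady states in which every even period coexists with chaos of positive spatial measure. The range covered includes the case $r=2.12$ of Ref. [3], with all other parameters unchanged. The coupling is not assumed small, and the proof requires no regularity of the physical measure as a function of the parameter.

The results also refine what the simulations suggest. Periodic windows are dense along the cable, so a region that looks uniformly chaotic on a grid cannot be so in these states. Fine-scale disorder is unavoidable: by Theorem 1, as soon as any region settles to period two, all other dynamics must cancel in the local mean.

Several questions remain open. We have not shown that the steady states are unique or stable, or that the particular initial data of Ref. [3] converge to them. Our states distribute cells equally among the phases of each cycle or band, while a simulation may select unequal weights. The proof does not reach $r=1.84$, where Ref. [3] also reports chaos, and it gives no numerical lower bound on the length of $C$. Detailed ionic models are not treated.

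## Appendix A: Two explicit estimates

**Negative excursions.** Suppose $z<0$. Then $h>h_1>0$, so $v>\sqrt r\ge\sqrt2$. Since $v<h+1.189$, this forces $h>0.2$. Hence $g(0)>0$ and $g(1.46)>0$, and $g>0$ on $[0,1.46]$ by concavity.

Put $z_j=g^j(v)$, and move $(r,h)$ along the straight segment to $(2.12,0.442)$. Along it, $\sqrt2<v<1.6301$ and $g'(v)<-3.8$. Therefore

$$\partial_hz_1=1+g'(v)<-2.8,\qquad\partial_rz_1=v+\kappa g'(v)<0.$$

If $z_j\in[-0.434,0]$, then $g'(z_j)>1.4$. Both inequalities then pass to $z_{j+1}$ through

$$\partial_hz_{j+1}=1+g'(z_j)\,\partial_hz_j,\qquad\partial_rz_{j+1}=z_j+g'(z_j)\,\partial_rz_j.$$

By induction, if $z_1,\dots,z_{j-1}$ are negative at the starting point, then $z_j$ decreases along the segment. It is thus bounded below by its value at the endpoint. Evaluating there and rounding down at each step gives

$$z_1\ge-0.434,\quad z_2\ge-0.397,\quad z_3\ge-0.338,\quad z_4\ge-0.236,\quad z_5\ge-0.046,\quad z_6>0.$$

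Since $g$ is increasing on $[z,0]$, any negative run in $I_h$ has at most five terms and sum at least $-1.451$. If $g(u)\le u$ for some $u\in[z,0]$, the orbit of $z$ could never pass $u$. Hence $g(u)>u$ on $[z,0]$.

**The bound $Kf<0.921$.** Let $\Lambda=30$, $x\ge6$ and $0\le f\le1$. Put $b=Gf$ and write $b(x)=\Phi(s)$.

For $t\ge0$, the ratio $\varphi(x-t-x')/\varphi(x-x')$ decreases in $x'$. By the Neyman–Pearson lemma, among all $0\le\tilde f\le1$ with the given value $b(x)$, the indicator of $[x-s,\infty)$ minimizes $b(x-t)$. Thus $b(x-t)\ge\Phi(s-t)$.

For $0\le s\le3$, Chebyshev's integral inequality and Jensen's inequality give

$$Vb(x)\ge\frac1{30}\int_0^{2s}e^{-t/30}\,\Phi(s-t)\,dt\ge\frac{s\,e^{-s/30}}{30}\ge0.03\,s.$$

So $Kf(x)\le\Phi(s)-0.03s$. This concave function has its maximum where $\varphi(s)=0.03$, at $s\approx2.275$, and the maximum is less than $0.921$. If $s\le0$, then $Kf(x)\le\frac12$. If $s\ge3$, then $Vb(x)\ge0.09$, so $Kf(x)\le0.91$.

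## Appendix B: Normalization of the local family

The results in (F2) are often formulated for even maps of $[-1,1]$ with a repelling fixed point at $-1$. We bring $g_h$ to this form for $h$ in any compact subinterval of $(h_1,0.442]$.

Since $v-g(u)=(u-\kappa)^2(u+2\kappa)$, the analytic coordinate $s=(u-\kappa)\sqrt{u+2\kappa}$ on $u>-\kappa$ makes $g$ even. We have $v<2\kappa$, $z<\kappa$ and $g(z)>z$. So for $B$ slightly larger than $s(v)$, the interval $[-B,B]$ lies in this chart and is mapped into its own interior, with $g(-B)<0$.

Gluing the ends of $[-B,g(-B)]$ by $g$ produces an analytic circle. An angular coordinate on this circle lifts to a function $\vartheta$ with $\vartheta\circ g=\vartheta+1$ near $-B$. Use $t=2^\vartheta$ as a chart, extend it to the left as far as $t=0$, and continue the map there as $t\mapsto2t$. Attach a mirror copy at $B$, and extend the map evenly.

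The result is a compact analytic interval with an involution. An odd global coordinate identifies it with $[-1,1]$. This coordinate and $\vartheta$ can both be chosen analytic jointly with $h$, by analytic approximation on real-analytic manifolds [20].

Every interior orbit enters $[-B,B]$, where the dynamics is that of $g_h$. The regular and CE parameters are therefore unchanged. Any neutral cycle still attracts the critical point, which is the consequence of negative Schwarzian derivative needed in Ref. [16]. Corollary C of Ref. [17] makes no assumption on the Schwarzian derivative.
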